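\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Excluded minors for the half-plane properties]{On the excluded minors for \\ the half-plane properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

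\begin{abstract}
A matroid has the half-plane property (HPP) if its basis generating polynomial is stable, and the weak half-plane property (WHPP) if that polynomial can be made stable by changing its nonzero coefficients. Both properties pass to minors. We prove that each of them has infinitely many excluded minors of rank $r$, for every $r\geq 3$. For the WHPP we use the Tutte group to show that a matroid which becomes binary after one deletion or contraction has the WHPP exactly when it is representable over the reals. For the HPP we use an inequality for sparse systems of triples.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our notation for matroids is that of \cite{Oxley}. A complex polynomial is \emph{stable} if it has no zero at which every variable has positive imaginary part. The basic example comes from Kirchhoff's theory of electrical networks. If $A$ is a real matrix of full row rank, then $\det(A\diag(z)A^T)$ is stable, and for the reduced incidence matrix of a connected graph this is the spanning tree polynomial.

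Write $z^B=\prod_{i\in B}z_i$, and let $P_\MM=\sum_B z^B$, the sum being over the bases of a matroid $\MM$. Following Choe, Oxley, Sokal and Wagner \cite{COSW}, we say that $\MM$ has the \emph{half-plane property} (HPP) if $P_\MM$ is stable. It has the \emph{weak half-plane property} (WHPP) if $\sum_B a(B)z^B$ is stable for some nonzero numbers $a(B)$. These numbers can always be taken to be positive \cite[Theorem 6.1]{COSW}.

\begin{proposition}[\cite{COSW}]\label{basic}
The HPP and the WHPP are preserved by taking minors and duals. Matroids of rank at most two have the HPP, and matroids representable over $\CC$ have the WHPP.
\end{proposition}

Each property is therefore determined by its \emph{excluded minors}, the minor-minimal matroids that lack it, and the first thing to ask is whether there are finitely many. The search for them began in \cite{COSW}; see the open problems in Section~13 there. Among binary matroids the answer is finite. This was shown for the HPP in \cite{COSW}, and for the WHPP by Br\"and\'en and Gonz\'alez D'Le\'on.

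\begin{proposition}[\cite{BG}]\label{binary}
For binary matroids, the HPP, the WHPP and regularity are equivalent.
\end{proposition}

For the HPP, the matroids on at most seven elements were classified in \cite{COSW,WW}. Kummer and Sert \cite{KSe} classified those on eight elements and many on nine. For the WHPP, the first obstruction was the Fano matroid \cite{Br}, and others were found in \cite{BG,KSa}. In the other direction, Amini and Br\"and\'en \cite{AB} constructed large families of non-representable matroids with these properties. To our knowledge it has remained open, for both properties, whether the list of excluded minors is finite. We show that it is infinite in every rank allowed by Proposition~\ref{basic}.

\begin{theorem}\label{mainW}
For every $r\geq 3$ there are infinitely many excluded minors of rank $r$ for the weak half-plane property.
\end{theorem}

\begin{theorem}\label{mainH}
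For every $r\geq 3$ there are infinitely many excluded minors of rank $r$ for the half-plane property.
\end{theorem}

Theorem~\ref{mainW} is derived from the following classification. Since a binary matroid is real-representable exactly when it is regular, it extends the weak half of Proposition~\ref{binary}.

\begin{theorem}\label{almost}
Suppose that $\MM\backslash e$ or $\MM/e$ is binary for some element $e$. Then $\MM$ has the weak half-plane property if and only if it is representable over $\RR$.
\end{theorem}

Our starting point is the idea of \cite{BG} that the Tutte group measures the freedom in the weights $a(B)$. We apply it to $\MM\backslash e$ rather than to $\MM$, whose Tutte group may be large. This turns one part of the stable polynomial into a determinant, and we show that the other part is then given by a positive semidefinite quadratic form. Theorem~\ref{mainH} needs a separate argument. We construct rank three matroids which fail the HPP because they have too many lines, but which are so sparse locally that all their small minors have it.

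We use freely that a stable polynomial stays stable, or becomes zero, when we differentiate it, give a variable a real value, substitute $-1/z_i$ for $z_i$ and clear denominators, or pass to a limit of bounded degree; see \cite{Wa}. We also use G\aa rding's theorem \cite{Ga} in the following form. Let $h$ be a real homogeneous polynomial with $h(v)>0$ such that $t\mapsto h(x+tv)$ is real-rooted for every real $x$. Then the component $\Lambda$ of $\{h\neq0\}$ containing $v$ is an open convex cone, called the \emph{hyperbolicity cone}. It consists of those $x$ for which all the roots are negative, and $h(w)\neq0$ whenever $\im w\in\Lambda$.

\section{Extensions of a binary matroid}

Let $\sum_Ba(B)z^B$ be stable, with positive weights on the bases of a matroid $\NN$. Suppose that $S\cup\{i,k\}$, $S\cup\{i,\ell\}$, $S\cup\{j,\ell\}$ and $S\cup\{j,k\}$ are four bases, and that $S\cup\{i,j\}$ or $S\cup\{k,\ell\}$ is not a basis. Br\"and\'en \cite{Br} proved that
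\[
a(S\cup\{i,k\})\,a(S\cup\{j,\ell\})=a(S\cup\{i,\ell\})\,a(S\cup\{j,k\}).
\]
These are linear equations in $\log a$, and rescaling the variables produces trivial solutions. By \cite{BG}, the dimension of the solution space modulo the trivial solutions is the free rank of the inner Tutte group of Dress and Wenzel \cite{DW}. That group is finite for binary matroids \cite{We}. This gives the following sharper form of Proposition~\ref{binary}.

\begin{proposition}[\cite{BG}]\label{rigid}
Let $\NN$ be binary of positive rank, and let $f=\sum_Ba(B)z^B$ be stable, with positive weights on the bases of $\NN$. Then $\NN$ is regular, and $f$ becomes $P_\NN$ after each variable is multiplied by a suitable positive constant.
\end{proposition}

Next we find all ways of adding one variable to a determinant. For related results on interlacing polynomials see Kummer, Plaumann and Vinzant \cite{KPV}.

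\begin{lemma}\label{vanish}
Let $F,G\in\RR[t]$, and suppose that $F(t)+yG(t)$ is stable. If $F\neq0$ has a multiple zero at $t=0$, then $G(0)=0$.
\end{lemma}

\begin{proof}
Otherwise $-F/G$ is analytic near $0$ and has a multiple zero there. It then takes a value $y$ with $\im y>0$ at some $t$ with $\im t>0$.
\end{proof}

Let $A$ be a real matrix with $r$ rows and rank $r$, whose columns are $a_i$, $i\in E$. Put
\[
L(z)=\sum_{i\in E}z_ia_ia_i^T\qquad\text{and}\qquad f(z)=\det L(z).
\]
By the Cauchy--Binet formula, for all $p,q\in\RR^r$,
\begin{equation}\label{CB}
p^T\adj(L(z))\,q=\sum_{|I|=r-1}\det(A_I,p)\det(A_I,q)\,z^I,
\end{equation}
where $A_I$ consists of the columns indexed by $I$.

\begin{theorem}\label{interlacer}
Let $g$ be a real multi-affine homogeneous polynomial of degree $r-1$ such that $f(z)+yg(z)$ is stable. Then $g=\tr(Q\adj L)$ for some positive semidefinite matrix $Q$.
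\end{theorem}

\begin{proof}
By components we mean the connected components of the matroid of $A$. After a change of basis of determinant $\pm1$, we may assume that their spans are coordinate subspaces of $\RR^r$.

Two distinct elements $i,j$ lie in the same component exactly when $I\cup\{i\}$ and $I\cup\{j\}$ are both bases for some $(r-1)$-set $I$. By \eqref{CB} we can therefore fix a point $z$ with positive coordinates such that the matrix
\[
K=A^TL(z)^{-1}A
\]
has the following property: for $i\neq j$, the entry $K_{ij}$ is nonzero if and only if $i$ and $j$ lie in the same component. With $T=\diag(t)$ we have $f(z+t)=f(z)\det(I+TK)$.

\smallskip
\emph{Step 1: the expansion of $g$ at $z$.} Let $G(t)=g(z+t)/f(z)$ and $c=G(0)$. For a real symmetric matrix $S$ indexed by $E$, put
\[
G^S(t)=c\det(I+TK)-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\det\big(I+T(K+\varepsilon S)\big).
\]
This is multi-affine with constant term $c$. The coefficients of $t_i$ and of $t_it_j$ are
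\[
cK_{ii}-S_{ii}\qquad\text{and}\qquad c(K_{ii}K_{jj}-K_{ij}^2)-S_{ii}K_{jj}-S_{jj}K_{ii}+2K_{ij}S_{ij}.
\]
Hence we can choose $S$ so that $G^S$ and $G$ have the same coefficient of $t_i$ for all $i$, and the same coefficient of $t_it_j$ whenever $i$ and $j$ lie in the same component. We take $S_{ij}=0$ when they lie in different components. We claim that $G=G^S$.

Suppose not, and let $J$ be a minimal set such that $t^J$ occurs in $G-G^S$. Then $J$ meets two components, or it lies in one component and $|J|\geq3$. Let $K_J$ and $S_J$ be the principal submatrices indexed by $J$.

There is a point $s^0\in\RR^J$ such that $\diag(s^0)-K_J$ has corank at least two. Indeed, if $J$ meets two components, then $K_J$ is block diagonal and we make two blocks singular. Otherwise choose three elements of $J$ and give the other coordinates large values. The Schur complement on the three chosen elements then has nonzero off-diagonal entries, and its diagonal is at our disposal. We choose the diagonal so that this $3\times3$ matrix has rank one.

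For a multi-affine polynomial $R(t)$, let $R_J(s)$ be obtained by setting $t_i=0$ for $i\notin J$, setting $t_i=-1/s_i$ for $i\in J$, and multiplying by $s^J$. This operation sends $\det(I+TK)$ to $F(s)=\det(\diag(s)-K_J)$, and $F+yG_J$ is stable. The polynomial $\tau\mapsto F(s^0+\tau\one)$ is monic and has a multiple zero at $0$. By Lemma~\ref{vanish}, $G_J(s^0)=0$. Moreover
\[
G^S_J(s)=cF(s)-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\det\big(\diag(s)-K_J-\varepsilon S_J\big)
\]
also vanishes at $s^0$, because the determinant and its gradient vanish at matrices of corank at least two. But $G_J-G_J^S$ is a nonzero constant, by the minimality of $J$. This proves the claim.

\smallskip
\emph{Step 2: the matrix $Q$.} Put $w=z+t$. Since $L(w)=L(z)+ATA^T$, we have $(I+TK)^{-1}T=T-TA^TL(w)^{-1}AT$. Step 1 now gives
\[
\frac{g(w)}{f(w)}=c-\tr\big((I+TK)^{-1}TS\big)=c-\tr(TS)+\tr\big(L(w)^{-1}ATSTA^T\big).
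\]
The left side is homogeneous of degree $-1$ in $w$. Replace $w$ by $\varepsilon w$, multiply by $\varepsilon$, and let $\varepsilon\to0$. Then $T$ tends to $-Z$, where $Z=\diag(z)$, and we obtain
\[
\frac{g(w)}{f(w)}=\tr\big(L(w)^{-1}Q\big),\qquad Q=AZSZA^T.
\]
By the choice of $S$, the matrix $Q$ is block diagonal with respect to the spans of the components.

\smallskip
\emph{Step 3: positivity.} A real multi-affine stable polynomial $P$ satisfies $\partial_iP\,\partial_jP\geq P\,\partial_i\partial_jP$ at all real points \cite[Theorem 5.6]{Br}. For $P=f+yg$ and the variables $z_i$ and $y$, this says that $\partial_i(g/f)\leq0$. Thus
\begin{equation}\label{pos}
u^TQu\geq0\quad\text{if }u=L(w)^{-1}a_i\text{ for some real $w$ with }f(w)\neq0.
\end{equation}
Let $C$ be a component which is not a loop, and let $i\in C$. For $u$ in the span of $C$ with $a_j^Tu\neq0$ for all $j\in C$, define
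\[
w_j=\frac{z_jK_{ij}}{a_j^Tu}\quad(j\in C),\qquad w_j=z_j\quad(j\notin C).
\]
Then $L(w)u=\sum_jz_jK_{ij}a_j=a_i$. The number $f(w)$ is a rational function of $u$. It is not identically zero, since $u=L(z)^{-1}a_i$ gives $w=z$. Hence \eqref{pos} applies to a dense set of vectors in the span of $C$, and every block of $Q$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
Real-representable matroids have the WHPP by Proposition~\ref{basic}. For the converse we may assume, by duality, that $\NN=\MM\backslash e$ is binary. If $e$ is a loop or a coloop, then $\MM$ is binary and Proposition~\ref{binary} applies. Otherwise write a stable polynomial with positive weights on the bases of $\MM$ as $f+z_eg$. Then $f$ is stable and its monomials are the bases of $\NN$. By Proposition~\ref{rigid} we may rescale so that $f=P_\NN=\det L$, where $A$ is a totally unimodular representation of $\NN$.

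By Theorem~\ref{interlacer}, $g=\tr(Q\adj L)$ with $Q=\sum_kq_kq_k^T$ for some real vectors $q_k$. By \eqref{CB} the coefficient of $z^I$ in $g$ is $\sum_k\det(A_I,q_k)^2$. So $I\cup\{e\}$ is a basis of $\MM$ exactly when $\det(A_I,q)\neq0$ for a generic vector $q$ in the span of the $q_k$. The matrix $(A,q)$ therefore represents $\MM$.
\end{proof}

\section{Lifts of a cycle}

Fix $r\geq3$. Let $X_1,\dots,X_r$ be disjoint nonempty finite sets with union $X$, and let $e\notin X$. A \emph{transversal} is a set with one element from each $X_j$. Let $\HH$ be a family of transversals, any two of which share at most $r-2$ elements. There is a matroid $\MM(\HH)$ of rank $r$ on $X\cup\{e\}$ whose bases are
\begin{itemize}
\item[(B1)] the sets consisting of $e$ and one element from each of $r-1$ classes;
\item[(B2)] the sets with two elements from one class and one element from each of $r-2$ other classes;
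\item[(B3)] the transversals that are not in $\HH$.
\end{itemize}
This is Zaslavsky's complete lift matroid \cite{Za} of an $r$-cycle whose edges have been replaced by the parallel classes $X_j$, the members of $\HH$ being the balanced cycles. The contraction $\MM(\HH)/e$ is the cycle matroid of this graph.

\begin{lemma}\label{gain}
The matroid $\MM(\HH)$ has the WHPP if and only if there is a function $\xi:X\to\RR$, injective on each class, such that $\HH$ is the set of transversals $H$ with $\sum_{x\in H}\xi(x)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{almost}, the WHPP is equivalent to real representability. Let $b_1,\dots,b_r$ be vectors that span $\RR^{r-1}$ and sum to zero. After changing basis and scaling the vectors, a real representation of $\MM(\HH)$ sends $e$ to $(0,1)$ and $x\in X_j$ to $(b_j,\xi(x))$. For any configuration of this form, and up to a common nonzero factor and signs, a set as in (B1) has determinant $1$, a set as in (B2) has determinant $\xi(x)-\xi(x')$, where $x$ and $x'$ share a class, and a transversal $H$ has determinant $\sum_{x\in H}\xi(x)$. All other $r$-sets are dependent.
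\end{proof}

Let $g\geq2$, and let $\Gamma$ be an $r$-regular bipartite graph of girth greater than $g$. For example, take the bipartite double cover of a graph supplied by \cite{ES}. By K\H{o}nig's theorem $\Gamma$ has a proper edge colouring with $r$ colours. Cut one edge into two half-edges $x'$ and $x''$, one at each end, and let both keep its colour. Let $X_j$ be the set of edges and half-edges of colour $j$.

The \emph{star} of a vertex is the set of elements of $X$ incident with it. Stars are transversals, and two of them share at most one element. For a set $U$ of vertices, let $\MM_U=\MM(\HH)$, where $\HH$ consists of the stars of the vertices in $U$.

\begin{lemma}\label{forest}
If the uncut edges with both ends in $U$ form a forest, then $\MM_U$ has the WHPP. If $U$ is the set of all vertices, then it does not.
\end{lemma}

\begin{proof}
Regard each star as the linear form $\xi\mapsto\sum\xi(x)$, summed over its elements. In the first case, consider a linear combination of the stars of $k\geq1$ vertices of $U$, with all coefficients nonzero. At most $k-1$ edges join two of these vertices. So at least
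\[
rk-2(k-1)=(r-2)k+2
\]
elements lie in exactly one of the $k$ stars, and these elements occur in the combination. This number is at least $r$, and it exceeds $r$ unless $k=1$. Hence the span of the stars of $U$ contains no form $\xi(x)-\xi(y)$ with $x\neq y$, and no transversal other than those stars. A generic $\xi$ annihilated by the stars of $U$ is then as in Lemma~\ref{gain}.

In the second case, add the stars on one side of the bipartition and subtract those on the other. The result is $\pm(\xi(x')-\xi(x''))$. So no $\xi$ annihilated by all the stars is injective on each class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainW}]
Let $\MM$ be the matroid $\MM_U$ with $U$ the set of all vertices. It lacks the WHPP, so it has a minor $\NN$ which is an excluded minor.

The matroid $\MM/e$ is graphic. For $x\in X$ we have $\MM/x=\MM_U/x$, where $U$ now consists of the one or two ends of $x$. By Lemma~\ref{forest}, every single-element contraction of $\MM$ has the WHPP. Thus $\NN$ has rank $r$ and equals a restriction $\MM|Y$.

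We have $\MM|Y=\MM_U|Y$, where $U$ is the set of vertices whose stars are contained in $Y$. Every uncut edge with both ends in $U$ belongs to $Y$. If $|Y|\leq g$, these edges form a forest, and $\NN$ would have the WHPP. Hence $\NN$ has more than $g$ elements, and $g$ was arbitrary.
\end{proof}

\section{Sparse systems of triples}

A \emph{triple system} $\TT$ on a finite set $V$ is a family of $3$-subsets, any two of which share at most one point. A \emph{triangle of triples} consists of three members that meet pairwise in three distinct points, its \emph{corners}. A set of $k$ triples is \emph{crowded} if it covers fewer than $3k/2$ points.

Let $\MM(\TT)$ be the rank three matroid on $V$ whose bases are the $3$-subsets not in $\TT$. Put
\[
C_\TT(z)=\sum_{i\in V}z_i^3-3\sum_{N\in\TT}z^N\qquad\text{and}\qquad h(t,z)=t^3-3\|z\|^2t+2C_\TT(z),
\]
where $\|z\|^2=\sum_iz_i^2$. Newton's identities give
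\begin{equation}\label{newton}
6P_{\MM(\TT)}(z)=h\Big(\sum_{i\in V}z_i,\;z\Big).
\end{equation}
For real $z$, the cubic $h(\cdot,z)$ is real-rooted if and only if $|C_\TT(z)|\leq\|z\|^3$. This link between hyperbolic cubics and maxima of cubic forms on the sphere was exploited by Saunderson \cite{Sa}.

\begin{lemma}\label{norm}
If $|C_\TT(z)|\leq\|z\|^3$ for all $z\in\RR^V$, then $\MM(\TT)$ has the HPP. Otherwise $\MM(\TT)$ fails the HPP once $V$ is enlarged by sufficiently many points lying in no triple.
\end{lemma}

\begin{proof}
In the first case G\aa rding's theorem applies to $h$ with $v=(1,0)$. Let $\Lambda$ be the hyperbolicity cone. For a standard basis vector $\delta_i$ we have $h(t,\delta_i)=(t-1)^2(t+2)$, so $(1,\delta_i)\in\overline\Lambda$. By convexity $(\sum_iz_i,z)\in\overline\Lambda$ for every positive vector $z$. By \eqref{newton}, $h$ does not vanish at this point, so the point lies in $\Lambda$. Hence $P_{\MM(\TT)}$ is stable.

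In the second case fix a real $z$ that violates the inequality. Add $m$ points, and give each new variable the value $t/m$. If the enlarged matroid has the HPP, then the resulting polynomial in $t$ is real-rooted or zero. By \eqref{newton} it tends to $h(t+\sum_{i\in V}z_i,z)/6$ as $m\to\infty$, and this limit has non-real zeros.
\end{proof}

\begin{proposition}\label{sparse}
If $\TT$ contains no triangle of triples and no crowded set, then $\MM(\TT)$ has the HPP.
\end{proposition}

\begin{proof}
For real $z$ put $q_i=z_i^2-\sum_{N\ni i}z^{N\setminus\{i\}}$, so that $C_\TT(z)=\sum_iz_iq_i$. By Lemma~\ref{norm} and the Cauchy--Schwarz inequality, it suffices to prove $\sum_iq_i^2\leq\|z\|^4$.

Call a pair of points \emph{free} if it lies in no triple. Call an unordered pair of intersecting triples $N=\{i,j,k\}$ and $N'=\{i,j',k'\}$ a \emph{bowtie}. Expanding the squares gives
\begin{equation}\label{sos}
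\begin{split}
\|z\|^4-\sum_iq_i^2={}&\sum_{\{i,j,k\}\in\TT}(z_iz_j+z_iz_k+z_jz_k)^2\\
&+2\sum_{\{u,u'\}\text{ free}}z_u^2z_{u'}^2-2\sum_{\text{bowties}}z_jz_kz_{j'}z_{k'}.
\end{split}
\end{equation}
We show that the second line is nonnegative.

As no set is crowded, Hall's theorem matches three copies of each triple into two copies of each point. This gives numbers $\omega(N,u)\geq0$, for $u\in N\in\TT$, such that
\[
\sum_{u\in N}\omega(N,u)=\tfrac32\qquad\text{and}\qquad\sum_{N\ni u}\omega(N,u)\leq1.
\]
To a bowtie as above we assign
\[
W=\sum_{u\in\{j,k\}}\ \sum_{u'\in\{j',k'\}}\big(\omega(N,u)+\omega(N',u')\big)z_u^2z_{u'}^2.
\]
Since there is no triangle of triples, the four pairs $\{u,u'\}$ are free. For the same reason, given a triple $N$ and a point $u'\notin N$, at most one triple through $u'$ meets $N$. So in the sum of $W$ over all bowties, the coefficient of $z_u^2z_{u'}^2$ is at most $\sum_{N\ni u}\omega(N,u)+\sum_{N'\ni u'}\omega(N',u')\leq2$. It remains to prove that $W\geq2|z_jz_kz_{j'}z_{k'}|$.

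Let $\alpha,\beta,\alpha',\beta'\in[0,1]$ denote $\omega(N,j)$, $\omega(N,k)$, $\omega(N',j')$, $\omega(N',k')$. Their sum is
\[
\sigma=3-\omega(N,i)-\omega(N',i)\geq2.
\]
By the inequality of arithmetic and geometric means, $W\geq2\rho\,|z_jz_kz_{j'}z_{k'}|$, where
\[
\rho=\sqrt{(\alpha+\alpha')(\beta+\beta')}+\sqrt{(\alpha+\beta')(\beta+\alpha')}.
\]
Put $d=\alpha-\beta$ and $d'=\alpha'-\beta'$. Using $\sqrt{xy}\geq(x+y-|x-y|)/2$ twice, we get
\[
\rho\geq\sigma-\tfrac12\big(|d+d'|+|d-d'|\big)=\sigma-\max(|d|,|d'|)\geq1.\qedhere
\]
\end{proof}

We now construct systems that are dense, although their small parts satisfy these hypotheses. The first step is the construction of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{dense}
For every $k_0$ there is a triple system on some number $n\geq4$ of points which has at least $n^{3/2}$ triples, no triangle of triples, and no crowded set of size at most $k_0$.
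\end{lemma}

\begin{proof}
Let $D$ be the set of integers in $[0,3^d)$ whose ternary digits are $0$ or $1$. It contains no three-term arithmetic progression. On the $n_0=9\cdot3^d$ points $(i,x)$, with $i\in\{0,1,2\}$ and $0\leq x<3^{d+1}$, take the $m_0=6^d$ triples
\[
\{(0,x),(1,x+a),(2,x+2a)\},\qquad 0\leq x<3^d,\quad a\in D.
\]
They form a triple system $\TT_0$. The corners of a triangle of triples would have distinct first coordinates, and the three values of $a$ would form a non-constant arithmetic progression. So there is no such triangle. Since $6>3^{3/2}$, we can fix $d$ with $m_0\geq3n_0^{3/2}$.

Replace each point by $s$ copies. Above each member of $\TT_0$ there are $s^3$ triples. Select each of them independently with probability $\pi=\frac12s^{-3/2}$. The expected number of selected triples is $\frac12m_0s^{3/2}$. We bound the expected numbers of unwanted configurations as $s\to\infty$.
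\begin{itemize}
\item There are $O(s^4\pi^2)=O(s)$ pairs of triples sharing two points.
\item The corners of a triangle of triples lie above three distinct points. Since $\TT_0$ has no triangle, all three triples lie above the same member of $\TT_0$. So there are at most $m_0s^6\pi^3=\frac18m_0s^{3/2}$ triangles.
\item A crowded set of size $k\leq k_0$ covers $v\leq(3k-1)/2$ points. There are $O(s^v\pi^k)=O(s^{-1/2})$ such sets for each $k$ and $v$.
\end{itemize}
Delete one triple from each unwanted configuration. For large $s$, some outcome leaves at least $\frac13m_0s^{3/2}\geq(n_0s)^{3/2}$ triples.
\end{proof}

The next lemma is needed only for ranks greater than three.

\begin{lemma}\label{matching}
For every $m$, each sufficiently large minimal crowded set $\mathcal S$ in a triple system contains $m$ pairwise disjoint triples.
\end{lemma}

\begin{proof}
If not, some set $U$ of $u\leq3m$ points meets every member of $\mathcal S$. At most $\binom u2$ members have two or more points in $U$, and a point outside $U$ lies in at most $u$ members. Join two members if they share a point outside $U$. This graph on $\mathcal S$ has maximum degree at most $2u$.

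Consider a component with one or two members, each having just one point in $U$. It covers two or three points outside $U$, respectively, and these lie in no other member. Removing it would leave a crowded set, so there is no such component. Hence all but at most $2\binom u2$ members lie in components of size at least three.

If $\mathcal S$ is large enough in terms of $m$, the degree bound lets us choose $2u+1$ disjoint connected sets of three members each. Each of these sets covers at most four points outside $U$. So we have $6u+3$ triples covering at most $9u+4$ points. They form a crowded set, which contradicts minimality when $|\mathcal S|>6u+3$.
\end{proof}

\begin{theorem}\label{rankthree}
For every $m$ there is an excluded minor for the HPP of the form $\MM(\TT)$, where $\TT$ contains $m$ pairwise disjoint triples.
\end{theorem}

\begin{proof}
Take a system $\TT_1$ as in Lemma~\ref{dense}, with $k_0$ large in terms of $m$. Then
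\[
|C_{\TT_1}(\one)|\geq3n^{3/2}-n>n^{3/2}=\|\one\|^3.
\]
By Lemma~\ref{norm} we can add points so that $\MM(\TT_1)$ fails the HPP. Choose an excluded minor among its minors. It has rank three by Proposition~\ref{basic}, so it is a restriction $\MM(\TT)$ with $\TT\subseteq\TT_1$. By Proposition~\ref{sparse}, $\TT$ contains a minimal crowded set. This set has more than $k_0$ members, so Lemma~\ref{matching} applies.
\end{proof}

In particular, Theorem~\ref{mainH} holds for $r=3$.

\section{Raising the rank}

Akkari and Oxley \cite{AO} showed that $\Delta$--$Y$ exchanges preserve the excluded minors for representability over a field. We follow their pattern, working with polynomials.

Let $T=\{a,b,c\}$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in three variables. Say that a homogeneous multi-affine polynomial $P$ with nonnegative coefficients has a \emph{triangle at} $T$ if
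\[
P=P_0+z_aP_a+z_bP_b+z_cP_c+e_2(z_T)P_2,
\]
where $P_0,P_a,P_b,P_c,P_2$ do not involve the variables of $T$, and $P_2\neq0$. In this case put
\[
Y_TP=e_1(z_T)P_0+z_bz_cP_a+z_az_cP_b+z_az_bP_c+e_3(z_T)P_2.
\]
If $T$ is a three-element circuit of $\MM$, then $P_\MM$ has a triangle at $T$. If $T$ is also coindependent, that is, if $P_0\neq0$, then $Y_TP_\MM$ is the basis generating polynomial of the matroid obtained by a $\Delta$--$Y$ exchange on $T$; see the description of its bases in \cite[Section 2]{OSV}. For disjoint sets $T$ and $T'$, the operator $Y_T$ preserves the property of having a triangle at $T'$, and it commutes with $Y_{T'}$.

\begin{lemma}\label{deltaY}
Let $P$ have a triangle at $T$. If $P$ is stable, then so is $Y_TP$. The converse holds if $P_0\neq0$.
\end{lemma}

\begin{proof}
Let $P$ be stable. G\aa rding's theorem applies with $v=\one$, and the hyperbolicity cone $\Lambda$ contains all positive vectors. Consider the open convex cone
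\[
\Omega=\{x\in\RR^T: e_1(x)>0,\ e_2(x)>0\},
\]
and extend its elements by zero outside $T$. For $x\in\Omega$, the polynomial $t\mapsto P(\one+tx)$ is real-rooted and nonzero at $t=0$. It has degree two, with leading coefficient $e_2(x)P_2(\one)$. Its roots are negative when $x=(1,1,1)$, so by continuity they are negative throughout $\Omega$. Hence $\one+tx\in\Lambda$ for all $t\geq0$, and $\Omega\subseteq\overline\Lambda$. Since $\Omega$ is open in $\RR^T$, every vector that lies in $\Omega$ on $T$ and is positive elsewhere belongs to $\Lambda$.

Now let all coordinates of $z$ have positive imaginary part. Define
\[
(w_a,w_b,w_c)=\frac{(z_bz_c,\ z_az_c,\ z_az_b)}{e_1(z_T)},
\]
and put $w_i=z_i$ for $i\notin T$. Then $Y_TP(z)=e_1(z_T)P(w)$. For $u\in\RR^T$ and $\mu=\sum_{i\in T}z_iu_i/e_1(z_T)$ we have
\[
w_a(u_b-u_c)^2+w_b(u_a-u_c)^2+w_c(u_a-u_b)^2=\sum_{i\in T}z_i|u_i-\mu|^2,
\]
as both sides equal $\sum_iz_iu_i^2-\mu^2e_1(z_T)$. The imaginary part is positive unless $u$ is constant. Setting $u_c=0$ gives a positive definite binary form with determinant $e_2(\im w_T)$, and it follows that $\im w_T\in\Omega$. Thus $\im w\in\Lambda$ and $Y_TP(z)\neq0$.

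For the converse, let $R^*$ be obtained from a multi-affine homogeneous polynomial $R$ by replacing each monomial with its complement. This operation preserves stability. If $P_0\neq0$, then $(Y_TP)^*$ has a triangle at $T$, and comparing terms gives $Y_T\big((Y_TP)^*\big)=P^*$. Now apply the first part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainH}]
By Theorem~\ref{rankthree} there are arbitrarily large excluded minors $\NN=\MM(\TT)$ with disjoint triples $T_1,\dots,T_{r-3}$ and at least four further points. These further points contain a basis. Hence the condition $P_0\neq0$ holds at each step in forming
\[
P'=Y_{T_{r-3}}\cdots Y_{T_1}P_\NN.
\]
So $P'=P_{\NN'}$ for a matroid $\NN'$ of rank $r$ on the same ground set, and $P'$ is not stable by Lemma~\ref{deltaY}. To see that $\NN'$ is an excluded minor, it suffices to show that $\partial_xP'$ and $P'|_{z_x=0}$ are stable for every element $x$.

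If $x$ lies in no $T_j$, these polynomials are obtained by applying the same operators to $P_{\NN/x}$ and $P_{\NN\backslash x}$. Both are stable. Both have a triangle at each $T_j$, because $T_j$ is a flat of $\NN$. So Lemma~\ref{deltaY} applies.

Otherwise, since the operators commute, we may assume that $x=a$ and $T_1=\{a,b,c\}$. Expanding $P_\NN$ at $T_1$, we find
\begin{align*}
\partial_aY_{T_1}P_\NN&=P_0+z_cP_b+z_bP_c+z_bz_cP_2,\\
Y_{T_1}P_\NN\big|_{z_a=0}&=(z_b+z_c)\Big(P_0+\frac{z_bz_c}{z_b+z_c}P_a\Big).
\end{align*}
The first is $P_{\NN\backslash a}$ with $b$ and $c$ interchanged. The second is obtained from $P_{\NN\backslash\{b,c\}}=P_0+z_aP_a$ by substituting $(z_b^{-1}+z_c^{-1})^{-1}$ for $z_a$, and this quantity lies in the upper half-plane when $z_b$ and $z_c$ do. So both polynomials are stable. They have triangles at $T_2,\dots,T_{r-3}$, and Lemma~\ref{deltaY} completes the proof.
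\end{proof}

\section{Further directions}

Theorem~\ref{interlacer} describes the stable weights themselves, and not only their supports. It can therefore be used to test the HPP as well.

\begin{example}
Let $\MM$ be a single-element extension of $M(K_4)$ of rank three, and consider stable weights that equal one on the spanning trees. The hyperplanes of $M(K_4)$ correspond to the cuts $(S,\overline S)$ of $K_4$. By Theorem~\ref{interlacer} and \eqref{CB}, a two-edge forest together with the new element has weight $Q(\one_S)$. Here $S$ is the vertex set of one of the two trees in the forest, and $Q$ is a positive semidefinite quadratic form on $\RR^4/\RR\one$. Every such form satisfies
\[
\sum_{i=1}^4Q(\one_{\{i\}})=\sum_{j=2}^4Q(\one_{\{1,j\}}).
\]
If all weights were equal to one, this would read $4=3$. This explains the result of \cite{COSW} that the free extension of $M(K_4)$ fails the HPP, although it has the WHPP.
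\end{example}

Our two constructions are different, and we do not know whether infinitely many matroids are excluded minors for both properties at once. We also do not know whether the matroids of Theorem~\ref{rankthree} have the WHPP.

Mayhew, Newman and Whittle \cite{MNW} proved that every real-representable matroid is a minor of an excluded minor for real representability. In view of Theorem~\ref{almost}, we propose the following analogue.

\begin{conjecture}
Every matroid with the weak half-plane property is a minor of an excluded minor for the weak half-plane property.
\end{conjecture}

\end{document}
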